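\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}

\title{The Erd\H{o}s--Frankl--Pach problem in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

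\begin{abstract}
In 1984, Frankl and Pach proved that a \(k\)-uniform family on \([n]\) with VC-dimension at most \(d\) has at most \(\binom nd\) members, whatever the value of \(k\). For \(k=d+1\), the maximum is now known to be \(\binom{n-1}{d}+\Theta(n^{d-2})\). For larger \(k\), even the second term was unknown. Frankl and Watanabe proposed the value \(\binom{n-k+d}{d}\), and the counterexample of Ahlswede and Khachatrian improves on it only in the third term.

We determine the second term and show that it does not depend on \(k\). For all \(d+1\le k\le n-d-1\), we construct such a family with exactly \(\binom{n-1}{d}\) members, so the Frankl--Pach bound is always tight up to a factor \(1-\frac dn\). For fixed \(d\ge2\), we prove the matching upper bound \(\binom{n-1}{d}+o(n^{d-1})\), uniformly in \(k\).
\end{abstract}

\section{Introduction}

Many questions in extremal set theory ask what becomes of a sharp bound when all sets are required to have the same size. For intersecting families, the answer is the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}. We study this question for VC-dimension. Given \(\cF\subseteq2^{[n]}\) and \(S\subseteq[n]\), write \(\Tr_{\cF}(S)=\{F\cap S:F\in\cF\}\). We say that \(\cF\) shatters \(S\) if every subset of \(S\) is a trace, and \(\VC(\cF)\) denotes the maximum size of such a set \(S\). By the Sauer--Shelah theorem~\cite{Sauer,Shelah,VC}, a family with \(\VC(\cF)\le d\) has at most \(\binom{n}{\le d}=\sum_{i\le d}\binom ni\) members, and this is best possible.

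Let \(M_d(n,k)\) be the maximum size of a family \(\cF\subseteq\binom{[n]}k\) with \(\VC(\cF)\le d\). The condition is empty unless \(d+1\le k\le n-d-1\), and taking complements gives \(M_d(n,k)=M_d(n,n-k)\). Frankl and Pach~\cite{FP} proved that
\begin{equation}\label{eq:FP}
M_d(n,k)\le\binom nd
\end{equation}
throughout this range. See~\cite{GWXZ} for recent work on the related problem for Sperner families.

The sharpness of~\eqref{eq:FP} has mostly been studied for \(k=d+1\). Erd\H{o}s~\cite{Erdos} and Frankl and Pach~\cite{FP} expected the value \(\binom{n-1}{d}\) of a star to be optimal for large \(n\). Ahlswede and Khachatrian~\cite{AK} beat it by \(\binom{n-4}{d-2}\), and for \(d\ge3\) their construction has recently been improved by Tran and Xu~\cite{TX} and by Zhao and Ge~\cite{ZG1,ZG2}. In the other direction, after small improvements of~\eqref{eq:FP} in~\cite{MZ,GXYZZ}, Chao, Xu, Yip and Zhang~\cite{CXYZ} proved that \(M_d(n,d+1)=\binom{n-1}{d}+o(n^{d-1})\). Yang and Yu~\cite{YY} reduced the error to \(O(n^{d-2})\), and Wang, Xu and Zhang~\cite{WXZ} solved the case \(d=2\) exactly. These upper bounds use that every member is itself a \((d+1)\)-set, and so misses a trace.

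Much less is known for \(k\ge d+2\). The natural example consists of all \(k\)-sets containing \([k-d]\). It has \(\binom{n-k+d}{d}\) members, and Frankl and Watanabe~\cite{FW} conjectured that it is optimal. The counterexample in~\cite{AK} also refutes this conjecture: one adds \(k-d-1\) common vertices to a \((d+1)\)-uniform family. But this gains only \(O(n^{d-2})\) members. As far as we know, nothing substantially better has appeared on either side. So for fixed \(k\), the gap in~\eqref{eq:FP} could be anything from \(0\) to about \((k-d)\binom n{d-1}\), and for \(k=\frac n2\) the two bounds differ by a factor of about \(2^d\). This leaves the following problem.

\begin{problem}\label{prob}
For fixed \(d\ge2\) and \(d+2\le k\le n-d-2\), determine \(\binom nd-M_d(n,k)\) asymptotically.
\end{problem}

Our construction resembles the one in Xu's disproof~\cite{Xu} of the uniform witness conjecture of~\cite{CXYZ}. Xu describes a family by its patterns on a core, exchanges some patterns of the star for other patterns of the same size, and certifies each missing trace with the help of the size constraint. Our family differs by a similar exchange from the example of Frankl and Watanabe. There it is no longer an even trade, since one pattern can be exchanged for \(k-d\) others. This family, defined by the heights of walks, gives our first result.

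\begin{theorem}\label{thm:lower}
If \(d\ge1\) and \(d+1\le k\le n-d-1\), then \(M_d(n,k)\ge\binom{n-1}{d}\).
\end{theorem}

Here \(d\) and \(k\) may grow with \(n\). Since \(\binom{n-1}d=(1-\frac dn)\binom nd\), this determines \(M_d(n,k)\) asymptotically whenever \(d=o(n)\), and within a factor of \(2\) always. Our second result shows that the construction is optimal to second order.

\begin{theorem}\label{thm:upper}
Fix \(d\ge2\). As \(n\to\infty\), uniformly for \(d+1\le k\le n-d-1\),
\[
M_d(n,k)\le\binom{n-1}{d}+o(n^{d-1}).
\]
Moreover, the error term is \(O_d\bigl(n^{d-1}/\min\{k,n-k\}\bigr)\).
\end{theorem}

Thus the answer to Problem~\ref{prob} is \((1+o(1))\binom{n}{d-1}\) for every \(k\). When \(\frac kn\) is bounded away from \(0\) and \(1\), we obtain \(M_d(n,k)=\binom{n-1}{d}+O(n^{d-2})\).

Throughout, \(A+x\) and \(A-x\) stand for \(A\cup\{x\}\) and \(A\setminus\{x\}\).

\section{Proof of Theorem~\ref{thm:lower}}

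Put \(h=k-d\). With each \(F\subseteq[n]\) we associate a walk and its height,
\[
w_F(t)=2|F\cap[t]|-t\quad(0\le t\le n),\qquad \hgt(F)=\max_t w_F(t).
\]
The walk steps up at the elements of \(F\) and down elsewhere. This encoding is familiar from symmetric chain decompositions~\cite{GK}. The following lemma supplies all the missing traces.

\begin{lemma}\label{lem:criterion}
For \(S=\{s_1<\dots<s_{d+1}\}\subseteq[n]\), let
\(
\tau(S)=\{s_m:s_m\ge h+2m-1\}.
\)
If \(|F|=k\) and \(\hgt(F)\in\{h,h+2,h+4,\dots\}\), then \(F\cap S\ne\tau(S)\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Suppose that \(F\cap S=\tau(S)\), and let \(w_F\) attain its maximum at \(t\). Since \(w_F(t)\equiv t\pmod 2\), we can write \(t=h+2i\) with \(i\) an integer. From \(w_F(t)\ge h\) and \(|F|=k\) we get
\begin{equation}\label{eq:size}
|[t]\setminus F|\le i\qquad\text{and}\qquad|F\setminus[t]|\le d-i.
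\end{equation}
In particular \(0\le i\le d\). By the choice of \(t\), at most half of any interval \((t',t]\) lies outside \(F\), and at most half of any interval \((t,t']\) lies in \(F\).

First assume that \(s_{i+1}\le t\), so that \(s_{i+1}\notin\tau(S)\). Let \(j\) be smallest such that none of \(s_j,\dots,s_{i+1}\) is in \(\tau(S)\). By~\eqref{eq:size} we have \(j>1\), and hence \(s_{j-1}\ge h+2j-3\). The interval \((h+2j-3,t]\) has \(2(i-j)+3\) elements. It contains the \(i-j+2\) elements \(s_j,\dots,s_{i+1}\), all outside \(F\). This is more than half, a contradiction.

Now assume that \(s_{i+1}>t\), so that \(s_{i+1}\in\tau(S)\). Let \(j\) be largest such that all of \(s_{i+1},\dots,s_j\) are in \(\tau(S)\). By~\eqref{eq:size} we have \(j\le d\), and hence \(s_j<s_{j+1}\le h+2j\). The interval \((t,h+2j-1]\) has \(2(j-i)-1\) elements, and at least \(j-i\) of them are in \(F\). This is again a contradiction.
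\end{proof}

Take the core \(C=[k+d]\), and define
\[
\cP=\bigl\{P\subseteq C:|P|\le k,\ \hgt(P)\in\{h,h+2,\dots\}\bigr\},\qquad
\cF=\Bigl\{F\in\tbinom{[n]}{k}:F\cap C\in\cP\Bigr\}.
\]
The smallest pattern in \(\cP\) is \([h]\). The patterns of size \(h+1\) are those containing \([h]\), except that \([h+1]\) has been exchanged for the \(h\) patterns \([h+2]-y\) with \(y\in[h]\).

For a \(k\)-set \(F\), the walks of \(F\) and \(F\cap C\) agree up to time \(k+d\), and afterwards both are at most \(2k-t<h\). So \(\cF\) consists of all \(k\)-sets of height \(h,h+2,\dots\). By Lemma~\ref{lem:criterion}, \(\VC(\cF)\le d\).

\begin{claim}\label{claim:count}
We have \(|\cF|=\binom{n-1}{d}\).
\end{claim}

\begin{poc}
The walk of a \(k\)-set starts at \(0\) and ends at \(2k-n<h\). Let \(j\ge0\). Reflecting a walk after its first visit to \(h+j\) gives a bijection between the \(k\)-sets of height at least \(h+j\) and the walks with \(n-d+j\) up-steps. So there are \(\binom{n}{d-j}\) such sets, and
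\[
|\cF|=\sum_{j=0}^d(-1)^j\binom n{d-j}=\binom{n-1}{d}.\qedhere
\]
\end{poc}

This proves Theorem~\ref{thm:lower}.

\section{Proof of Theorem~\ref{thm:upper}}

Fix \(d\ge2\), let \(n\) be large, and let \(\cF\subseteq\binom{[n]}k\) satisfy \(\VC(\cF)\le d\). We may assume that \(d+1\le k\le\frac n2\) and \(|\cF|\ge\binom{n-1}{d}\). We prove two bounds.

\begin{lemma}\label{lem:large}
We have \(|\cF|\le\binom{n-1}{d}+O_d(n^{d-1}/k)\).
\end{lemma}

\begin{lemma}\label{lem:fixed}
If \(k\) is fixed, then \(|\cF|\le\binom{n-1}{d}+o(n^{d-1})\).
\end{lemma}

These imply Theorem~\ref{thm:upper}. Indeed, for any \(\beta>0\), Lemma~\ref{lem:large} gives an error of at most \(\beta n^{d-1}\) for all \(k\ge k_0(d,\beta)\), and Lemma~\ref{lem:fixed} covers the finitely many other values of \(k\). Both proofs use the following observation, which goes back to Frankl and Pach~\cite{FPnull}.

\begin{lemma}\label{lem:moment}
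If \(\cG\subseteq2^{[n]}\) and \(\mu:\cG\to\RR\) is not identically zero, then \(\sum_{G\supseteq A}\mu(G)\ne0\) for some set \(A\) shattered by \(\cG\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
The sum is non-zero when \(A\) is a maximal set in the support of \(\mu\). Take a minimal \(A\) for which it is non-zero. For every \(B\subseteq A\), inclusion--exclusion gives \(\sum_{G\cap A=B}\mu(G)=\pm\sum_{G\supseteq A}\mu(G)\ne0\). Thus \(A\) is shattered.
\end{proof}

Identify sets with their \(0/1\) vectors, and write \(x_A=\prod_{j\in A}x_j\). By Lemma~\ref{lem:moment}, the monomials \(x_A\) with \(A\) shattered span all functions on \(\cG\). In particular, \(\cG\) shatters at least \(|\cG|\) sets, which is Pajor's inequality~\cite{Pajor}.

\subsection{Large uniformity}

We prove Lemma~\ref{lem:large} by finding two vertices whose deletion identifies few members of \(\cF\). Yang and Yu~\cite{YY} also single out two vertices, though ours are chosen differently. In this subsection \(N=n^{d-1}\), implicit constants depend only on \(d\), and the letters \(T\) and \(D\) denote sets of sizes \(d-1\) and \(d\).

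As in Smolensky's proof~\cite{Smolensky} of the Sauer--Shelah theorem, a missing trace on a \((d+1)\)-set \(S\) gives \(\eps_S\in\{0,1\}^S\) such that
\[
f_S=\prod_{j\in S}\bigl(x_j-\eps_S(j)\bigr)
\]
vanishes on \(\cF\). Fix one \(\eps_S\) for each \(S\). To \emph{reduce} a multilinear polynomial of degree at most \(d+1\), we replace each such \(x_S\) by \(x_S-f_S\). The degree-\(d\) part of \(x_S-f_S\) is \(\sum_{j\in S}\eps_S(j)x_{S-j}\).

Let \(I\subseteq\RR^{\binom{[n]}d}\) consist of the degree-\(d\) parts of the multilinear polynomials of degree at most \(d\) that vanish on \(\cF\). By Lemma~\ref{lem:moment},
\[
\dim I\le\binom n{\le d}-|\cF|=O(N).
\]
Put \(K_D=\{j\notin D:\eps_{D+j}(j)=1\}\), and write \(\eps_T(j,i)=\eps_{T+i+j}(j)\). The polynomial \(\sum_{j\notin D}x_{D+j}-(k-d)x_D\) vanishes on \(\cF\). Reducing it gives a vector \(g_D\in I\) with
\begin{equation}\label{eq:g}
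g_D(D)=|K_D|-(k-d),\qquad g_{T+j}(T+i)=\eps_T(j,i)\quad(i\ne j),
\end{equation}
and with all other entries zero.

For distinct \(i,j,l\notin T\), say that \(j\) \emph{separates} \(i\) and \(l\) over \(T\) if \(\eps_T(j,i)\ne\eps_T(j,l)\). Call \(D\) \emph{inconsistent} if we can write \(D=T+i\) and find \(j,l\) such that, over \(T\), \(j\) separates \(i\) and \(l\) while \(l\) separates \(i\) and \(j\).

\begin{claim}\label{claim:inconsistent}
There are \(O(N)\) inconsistent sets.
\end{claim}

\begin{poc}
Let \(D=T+i\) and \(j,l\) be as above. Put \(a=\eps_T(j,i)\), \(a'=\eps_T(j,l)\), \(b=\eps_T(l,i)\) and \(b'=\eps_T(l,j)\). The polynomial \(x_lf_{D+j}-x_if_{T+j+l}\) vanishes on \(\cF\) and has degree at most \(d+1\). Its coefficients at \(x_{D+l}\), \(x_{D+j}\) and \(x_D\) are \(a'-a\), \(b'\) and \(-a'b'\). After reduction, the coefficient at \(x_D\) becomes
\[
(a'-a)b+b'a-a'b'=(a'-a)(b-b')\ne0.
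\]
So \(I\) contains a vector that is supported on subsets of \(D+j+l\) and is non-zero at \(D\).

Choose such a vector for each inconsistent \(D\), and let \(X\subseteq[n]\) be uniformly random. With probability \(2^{-d-2}\), we have \(D\subseteq X\) and \(j,l\notin X\). In that case the restriction of the vector to \(\binom Xd\) is non-zero exactly at \(D\). These restrictions are linearly independent, so there are at most \(2^{d+2}\dim I\) inconsistent sets.
\end{poc}

Let \(V_T\) be the set of \(i\notin T\) for which \(T+i\) is not inconsistent. Among any three vertices of \(V_T\), at most one separates the other two over \(T\). Call \(j\in V_T\) \emph{inner} for \(T\) if it separates two vertices of \(V_T\).

\begin{claim}\label{claim:inner}
There are \(O(N)\) pairs \((T,j)\) with \(j\) inner for \(T\).
\end{claim}

\begin{poc}
For each \(T\) with \(V_T\ne\emptyset\), fix a root \(r=r_T\in V_T\). For distinct \(j,l\in V_T-r\), write \(j\prec l\) if \(j\) separates \(r\) and \(l\). We cannot have both \(j\prec l\) and \(l\prec j\).

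The relation is transitive. Indeed, suppose that \(j\prec j'\prec l\). Then \(j'\) separates \(r\) from \(l\) but not from \(j\), so it separates \(j\) and \(l\). Hence \(j\) does not separate \(j'\) and \(l\), and \(j\prec l\) follows. Also, any two predecessors \(j,j'\) of a vertex \(l\) are comparable. Otherwise \(j\) would separate \(j'\) and \(l\), while \(j'\) would separate \(j\) and \(l\).

Every inner vertex \(j\ne r\) satisfies \(j\prec l\) for some \(l\). Let \(c_T(j)\) be a minimal such \(l\). By the previous paragraph,
\begin{equation}\label{eq:child}
j'\prec c_T(j)\quad\text{if and only if}\quad j'\preceq j.
\end{equation}

Partition \([n]\) randomly into \(X_1,X_2,X_3\). Keep a pair \((T,j)\), with \(j\ne r_T\) inner, if \(T\subseteq X_1\), \(j\in X_2\) and \(c_T(j),r_T\in X_3\). This happens with probability \(3^{-d-2}\). For kept pairs \((T',j')\) and \((T,j)\), consider
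\[
g_{T'+j'}\bigl(T+c_T(j)\bigr)-g_{T'+j'}(T+r_T).
\]
By~\eqref{eq:g}, this is zero unless \(T'=T\). If \(T'=T\), then by~\eqref{eq:child} it is non-zero exactly when \(j'\preceq j\). So these numbers form a triangular matrix with non-zero diagonal, and at most \(\dim I\) pairs are kept. The roots contribute at most \(N\) further pairs.
\end{poc}

Let \(\cB_0\) consist of the inconsistent sets and the sets \(T+j\) with \(j\) inner for \(T\). Then \(|\cB_0|=O(N)\). Whenever \(T+j\notin\cB_0\), there is \(\eta_T(j)\in\{0,1\}\) such that
\begin{equation}\label{eq:eta}
\eps_T(j,i)=\eta_T(j)\qquad\text{for all }i\ne j\text{ with }T+i\notin\cB_0.
\end{equation}
Consider the matrix \((g_D(D'))\) with \(D,D'\notin\cB_0\). For each \(T\), subtract the matrix of rank at most one that has entry \(\eta_T(j)\) in each position \((T+j,T+i)\), including \(i=j\). By~\eqref{eq:g} and~\eqref{eq:eta}, what remains is diagonal, with entries
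\[
|K_D|-(k-d)-\sum_{j\in D}\eta_{D-j}(j).
\]
Its rank is at most \(\dim I+N\). We can therefore enlarge \(\cB_0\) to a family \(\cB\) of size \(O(N)\) such that
\begin{equation}\label{eq:K}
k-d\le|K_D|\le k\qquad\text{for all }D\notin\cB.
\end{equation}

\begin{claim}\label{claim:pair}
There are distinct vertices \(u,v\) such that all but \(O(N/k)\) sets \(T\) avoid \(u,v\) and satisfy \(\eps_T(u,v)=1\) and \(\eps_T(v,u)=0\).
\end{claim}

\begin{poc}
Choose distinct vertices \(y_1,\dots,y_{2d}\) at random. Put \(D_m=\{y_{m+1},\dots,y_{m+d}\}\) for \(0\le m\le d\), and \(T_m=D_{m-1}\cap D_m\) for \(1\le m\le d\). With probability \(1-O(1/n)\), no \(D_m\) lies in \(\cB\). The set
\[
Y=\{y_1,\dots,y_{2d}\}\cup\bigcup_{m=1}^d\{j:T_m+j\in\cB\}
\]
has expected size \(O(1)\). If no \(D_m\) lies in \(\cB\), then~\eqref{eq:eta} shows that \(K_{D_0},\dots,K_{D_d}\) agree outside \(Y\).

If \(D_0\notin\cB\), choose \(u\in K_{D_0}\) and \(v\in[n]\setminus K_{D_0}\) uniformly at random. Otherwise take any fixed pair. By~\eqref{eq:K} and \(d+1\le k\le\frac n2\), with probability \(1-O(1/k)\) no \(D_m\) lies in \(\cB\) and \(u,v\notin Y\). Then \(u\in K_{D_d}\) and \(v\notin K_{D_d}\), and with \(T=T_d\) we get from~\eqref{eq:eta} that
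\[
\eps_T(u,v)=\eps_T(u,y_{2d})=1,\qquad \eps_T(v,u)=\eps_T(v,y_{2d})=0.
\]
Given \(D_0,u,v\), the set \(T_d\) is uniform among the \((d-1)\)-sets disjoint from \(D_0\). Only \(O(n^{d-2})=O(N/k)\) such sets meet \(D_0\), so the claim follows by averaging.
\end{poc}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Take \(u,v\) from Claim~\ref{claim:pair}, and let
\[
\cW=\bigl\{W\subseteq[n]\setminus\{u,v\}:W+u\in\cF\text{ and }W+v\in\cF\bigr\}.
\]
The family \(\cW\) shatters no \(d\)-set \(D\), since \(\cF\) would then shatter \(D+u\). If \(\eps_T(u,v)=1\) and \(\eps_T(v,u)=0\), then a missing trace on \(T+u+v\) contains \(v\) but not \(u\), so \(\cW\) does not shatter \(T\). Pajor's inequality gives \(|\cW|=O(N/k)\). Since \(\cF\) is uniform,
\[
|\cF|=\bigl|\Tr_{\cF}([n]\setminus\{u,v\})\bigr|+|\cW|\le\binom{n-2}{\le d}+O(N/k)=\binom{n-1}{d}+O(N/k).\qedhere
\]
\end{proof}

\subsection{Fixed uniformity}

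Now \(k\) is fixed, and implicit constants may depend on \(k\) and \(d\). We show that \(\cF\) is essentially described by patterns on a bounded core, and then count the patterns. We need two simple lemmas. The argument for part~(ii) of the first one is due to Chao, Xu, Yip and Zhang~\cite{CXYZ}.

\begin{lemma}\label{lem:sparse}
Let \(\cG\subseteq2^{[n]}\) consist of sets of size at most \(k\).
\begin{enumerate}[(i)]
\item Only \(O(n^{d-2})\) sets of size \(d-1\) lie in a member of \(\cG\) without being shattered by \(\cG\).
\item If \(\VC(\cG)\le d-1\), then all but \(O(n^{d-2})\) members \(W\) of size \(d\) have a \((d-1)\)-subset \(T\) such that every member containing \(T\) contains \(W\).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
For each set \(A\) that lies in a member of \(\cG\), fix one such member \(G_A\). If a \((d-1)\)-set \(T\) lies in a member and misses the trace \(A\subsetneq T\), then \(T\setminus A\) meets \(G_A\). This leaves \(O(n^{d-2})\) choices for the pair \((A,T)\), proving~(i).

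For~(ii), assign to each member \(W\) of size \(d\) a largest missing trace \(A\subsetneq W\). If \(|A|=d-1\), we can take \(T=A\). So it suffices to show that each \(A\) is assigned to \(O(1)\) members. Otherwise, by the sunflower lemma~\cite{ER}, it is assigned to members \(W_1,\dots,W_{k+1}\) whose pairwise intersections all equal one set \(Z\supseteq A\). By maximality, some \(G\in\cG\) has \(G\cap W_1=A\cup(W_1\setminus Z)\). As \(|G|\le k\), it avoids some \(W_i\setminus Z\). Then \(G\cap W_i=A\), a contradiction.
\end{proof}

Let \(\Phi\) be a uniform family. A \emph{direction} of \(\Phi\) is an element that lies in some but not all members. Let \(E(\Phi)\) be the span of the vectors \(\mathbf1_P-\mathbf1_{P'}\) with \(P,P'\in\Phi\). Every vector in \(E(\Phi)\) is supported on the directions and has coordinate sum zero. So if \(\Phi\) has \(s\ge1\) directions, then \(\dim E(\Phi)\le s-1\).

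\begin{lemma}\label{lem:one}
If \(\VC(\Phi)\le1\) and \(|P\triangle P'|\ge4\) for some \(P,P'\in\Phi\), then \(\dim E(\Phi)\le s-2\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Restricting to the directions, we may assume that \(\Phi\subseteq\binom{[s]}m\), where \(2\le m\le s-2\). Suppose that \(\dim E(\Phi)=s-1\). Then every affine function vanishing on \(\Phi\) is a multiple of \(\sum_jx_j-m\). For each pair \(\{i,j\}\), choose \(e_{ij},e_{ji}\in\{0,1\}\) with \((x_i-e_{ij})(x_j-e_{ji})=0\) on \(\Phi\). Substituting into \(\sum_{j\ne i}x_ix_j=(m-1)x_i\), we see that
\[
\Bigl(\sum_{j\ne i}e_{ji}-m+1\Bigr)x_i+\sum_{j\ne i}e_{ij}x_j
\]
is constant on \(\Phi\). So its coefficients all have the same value \(e_i\in\{0,1\}\). Then \(2e_i=\sum_je_j-m+1\) for every \(i\). Hence the \(e_i\) are all \(0\) or all \(1\), which gives \(m=1\) or \(m=s-1\), a contradiction.
\end{proof}

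Given a core \(C\subseteq[n]\), put \(V=[n]\setminus C\). For \(W\subseteq V\) and \(a\in C\), let
\[
\Phi(W)=\{P\subseteq C:P\cup W\in\cF\},\qquad
\cR_a=\{W\subseteq V:a\text{ is a direction of }\Phi(W)\}.
\]
Each \(\Phi(W)\) is uniform. Also \(\VC(\cR_a)\le d-1\), because if \(\cR_a\) shatters \(D\), then \(\cF\) shatters \(D+a\).

\begin{claim}\label{claim:core}
For every \(\eps>0\), there is a core \(C_0\) of size \(O_\eps(1)\) such that \(|\Phi(D)|=1\) for all but at most \(\eps n^d\) sets \(D\in\binom{[n]\setminus C_0}{d}\).
\end{claim}

\begin{poc}
Choose constants \(\eps\gg\gamma\gg1/s\gg\delta\gg\eta>0\), with \(s\) an integer. For a \((k-1)\)-set \(H\), let \(\deg H\) be the number of members containing it. Call \(H\) \emph{heavy} if \(\deg H\ge\delta n\).

Let \(Z\subseteq[n]\) be a random \(s\)-set. The number of members that agree with another member outside \(Z\) is at least
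\[
|\cF|-\binom{n-s}{\le d}\ge(s-2)\binom n{d-1}-O_s(n^{d-2}).
\]
In expectation, \(O_s(n^{d-2})\) members meet \(Z\) twice. Every other member counted here has the form \(H+z\), where \(H+z'\in\cF\) and \(z,z'\in Z\) are distinct. The expected number of these is at most
\(
\frac sn\sum_{H\text{ heavy}}\deg H+\frac{s^2}{n^2}\,\delta n\,k|\cF|.
\)
Put \(D_F=\{x\in F:F-x\text{ is heavy}\}\). Using~\eqref{eq:FP}, we obtain
\begin{equation}\label{eq:heavy}
\sum_{F\in\cF}|D_F|=\sum_{H\text{ heavy}}\deg H\ge(d-\gamma)\binom nd.
\end{equation}

For a \((k-d)\)-set \(P\), let \(g(P)\) be the number of heavy sets containing \(P\). There are at most \(k|\cF|/(\delta n)\) heavy sets, so \(\sum_Pg(P)=O(n^{d-1}/\delta)\). Let \(C_0\) be the union of all \(P\) with \(g(P)\ge\eta n^{d-1}\). Its size is \(O(1/(\delta\eta))\).

By the Kruskal--Katona theorem~\cite{Katona,Kruskal}, a family of \(d\)-sets whose shadow has size at most \(g\) has at most \(g^{d/(d-1)}\) members. So at most \(g(P)^{d/(d-1)}\) members \(F\supseteq P\) satisfy \(F\setminus P\subseteq D_F\). The sum of this bound over all \(P\not\subseteq C_0\) is \(O(\eta^{1/(d-1)}n^d/\delta)\), which is at most \(\gamma\binom nd\).

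Every other member \(F\) satisfies \(F\setminus D\subseteq C_0\) for all \(d\)-sets \(D\subseteq D_F\). If \(|D_F|>d\), this forces \(F\subseteq C_0\). So all but \(\gamma\binom nd+O_\eps(1)\) members have \(|D_F|\le d\), and have \(|F\setminus C_0|\le d\) in the case of equality. By~\eqref{eq:FP} and~\eqref{eq:heavy}, at least \((1-(k+2)\gamma)\binom nd\) members satisfy \(|F\setminus C_0|\le d\).

Only \(O_\eps(n^{d-1})\) of them have \(|F\setminus C_0|<d\). Only \(O_\eps(n^{d-1})\) have \(|\Phi(F\setminus C_0)|\ge2\), because each \(\cR_a\) has size \(O(n^{d-1})\). The rest give distinct \(d\)-sets \(D\) with \(|\Phi(D)|=1\).
\end{poc}

Fix a small \(\beta>0\). We next enlarge the core by a few random vertices.

\begin{claim}\label{claim:regular}
There is a core \(C\) of size \(O_\beta(1)\) such that all but \(O(\beta n^{d-1})\) sets \(T\in\binom V{d-1}\), called \emph{regular}, have the following properties.
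\begin{enumerate}[(R1)]
\item The family \(\cL_T=\{F\cap C:T\subseteq F\in\cF\}\) has VC-dimension at most \(1\) and has a member of size \(k-d\). Also \(|\Phi(T)|\ge2\).
\item Either two members of \(\Phi(T)\) have symmetric difference of size at least \(4\) (type~I), or there is a chosen element \(a_T\) lying in all members of \(\Phi(T)\) (type~II).
\item If \(T,T'\) are regular of type~II and \(|T\cap T'|=d-2\), then \(a_T=a_{T'}\).
\end{enumerate}
\end{claim}

\begin{poc}
Take \(C_0\) from Claim~\ref{claim:core} with \(\eps=\beta^3\), and put \(V_0=[n]\setminus C_0\). Call \(D\in\binom{V_0}d\) \emph{plain} if \(P\cup D\in\cF\) for exactly one \(P\subseteq C_0\), and call this \(P\) the pattern of \(D\). Call \(T\in\binom{V_0}{d-1}\) \emph{pure} with centre \(P\) if \(T+x\) is plain with pattern \(P\) for all but at most \(\beta n\) vertices \(x\in V_0\setminus T\). We discard \((d-1)\)-sets in four steps.

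First discard every \(T\) that lies in more than \(\beta^2n\) non-plain subsets of \(V_0\) of size \(d\). There are at most \(d\beta n^{d-1}\) such sets.

Next, for each \(A\in\binom{V_0}{d-2}\), divide the vertices \(x\) with \(A+x\) pure into classes according to the centre. Discard \(A+x\) for all \(x\) outside one largest class. Suppose that the classes contain \(p\) vertices in total, and that \(q\) of them are discarded. At least \(pq/4\) pairs \(\{x,x'\}\) meet two classes. For each such pair, \(A+x+x'\) is one of the at most \(\beta n\) exceptions for \(A+x\) or for \(A+x'\). Hence \(q\le4\beta n\), and this step discards at most \(4\beta n^{d-1}\) sets. Any two surviving pure sets with \(d-2\) common elements have the same centre.

Third, fix \(t\ge3\) with \((1-\beta/2)^{t-1}\le\beta\), and choose \(z_1,\dots,z_t\in V_0\) independently at random. Keep a surviving set \(T\) only if the \(z_i\) are distinct and outside \(T\), and the following holds.
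\begin{itemize}
\item If \(T\) is pure with centre \(P\), then \(T+z_1\), \(T+z_2\) and \(T+z_3\) are plain with pattern \(P\).
\item If \(T\) is not pure, then some \(T+z_i\) and \(T+z_j\) are plain with different patterns.
\end{itemize}
Each \(T\) fails with probability \(O(\beta)\). For non-pure \(T\), this is because \(T+z_1\) is plain with probability \(1-O(\beta^2)\), and then at least \(\beta n/2\) vertices give a different pattern. Fix a choice with \(O(\beta n^{d-1})\) failures, and put \(C=C_0\cup\{z_1,\dots,z_t\}\). From now on \(V\), \(\Phi\) and \(\cR_a\) refer to this core.

Finally discard every \(T\) for which \(\cL_T\) shatters a pair \(\{a,b\}\). Such a set \(T\) lies in a member of each of the four families \(\{F\cap V:F\in\cF,\ F\cap\{a,b\}=Q\}\) with \(Q\subseteq\{a,b\}\). It is not shattered by all four, since \(\cF\) does not shatter \(T+a+b\). By Lemma~\ref{lem:sparse}(i), this step discards \(O_\beta(n^{d-2})\) sets.

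Let \(T\) be a surviving set. It satisfies (R1), since \(T+x\) is plain for some \(x\in V\), and the third step gives two members of \(\Phi(T)\). If \(T\) is not pure, then \(\Phi(T)\) contains \(P+z_i\) and \(P'+z_j\) with \(P\ne P'\), so \(T\) has type~I. Now let \(T\) be pure with centre \(P\), and not of type~I. Then \(P+z_i\in\Phi(T)\) for \(i=1,2,3\). A member of \(\Phi(T)\) that misses an element of \(P\) would have to contain the rest of \(P\) and all of \(z_1,z_2,z_3\), which is too many elements. So every member contains \(P\). As \(|P|=k-d\ge1\), we may put \(a_T=\min P\). This gives (R2), and (R3) follows from the second step.
\end{poc}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Take \(C\) from Claim~\ref{claim:regular}. Let \(L\) be the space of functions \(\mu:\cF\to\RR\) with \(\sum_{P\in\Phi(W)}\mu(P\cup W)=0\) for every \(W\subseteq V\). Then
\begin{equation}\label{eq:L}
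|\cF|=|\Tr_{\cF}(V)|+\dim L\le\binom{|V|}{\le d}+\dim L.
\end{equation}
For \(\mu\in L\), \(W\subseteq V\) and \(T\in\binom V{d-1}\), define vectors in \(\RR^C\) by
\[
\mu_W=\sum_{P\in\Phi(W)}\mu(P\cup W)\mathbf1_P\in E(\Phi(W)),\qquad
\widehat\mu_T=\sum_{W\supseteq T}\mu_W.
\]
Thus \(\widehat\mu_T(a)=\sum_{F\supseteq T+a}\mu(F)\). Call a regular set \(T\) \emph{deep} if it lies in a member \(F\) with \(|F\cap V|\ge d+1\), and \emph{shallow} otherwise. We bound \(\dim L\) by listing linear conditions that force \(\mu=0\).
\begin{enumerate}[(C1)]
\item Require \(\sum_{F\supseteq A}\mu(F)=0\) whenever \(|A|\le d\) and \(|A\cap V|\le d-2\). Require \(\mu_W=0\) whenever \(W\) is one of the exceptions in Lemma~\ref{lem:sparse}(ii) for some \(\cR_a\). These are \(O_\beta(n^{d-2})\) conditions.

\item If \(T\) is not regular, require \(\widehat\mu_T=0\). The coordinates sum to zero, so this takes at most \(|C|-1\) conditions.

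\item If \(T\) is deep, require \(\widehat\mu_T=0\). This vector lies in the span of the differences of equal-sized members of \(\cL_T\). By (R1), we have \(|\cL_T|\le|C|+1\), and \(\cL_T\) has members of at least three sizes. So this takes at most \(|C|-2\) conditions.

\item If \(T\) is shallow, fix a linear projection \(\rho_T\) of \(\RR^C\) onto \(E(\Phi(T))\), and require \(\rho_T\widehat\mu_T=0\). Also require \(\widehat\mu_T(a)=0\) for each \(a\in C\) that is not a direction of \(\Phi(T)\), except for \(a=a_T\) when \(T\) has type~II. Suppose that \(\Phi(T)\) has \(s\) directions. In type~I, Lemma~\ref{lem:one} bounds the number of conditions by \((s-2)+(|C|-s)\). In type~II, it is at most \((s-1)+(|C|-s-1)\). Both bounds equal \(|C|-2\).
\end{enumerate}

Suppose that \(\mu\) satisfies all these conditions. We first show that \(\mu_W=0\) for every \(d\)-set \(W\subseteq V\) containing a shallow set. We may assume that \(W\) is not an exception in (C1). Let \(a\) be a direction of \(\Phi(W)\). By Lemma~\ref{lem:sparse}(ii), there is a \((d-1)\)-set \(T\subset W\) such that every member of \(\cR_a\) containing \(T\) contains \(W\). Since \(W\) contains a shallow set, no proper superset of \(W\) is in \(\cR_a\). So \(W\) is the only member of \(\cR_a\) containing \(T\). It follows that \(a\) is not a direction of \(\Phi(T)\), and that \(\mu_W(a)=\widehat\mu_T(a)\).

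By (C2)--(C4), this number is zero unless \(T\) is regular of type~II and \(a=a_T\). By (R3), that can happen for at most one direction \(a\) of \(\Phi(W)\). The coordinates of \(\mu_W\) sum to zero, so \(\mu_W=0\).

For shallow \(T\), we now have \(\widehat\mu_T=\mu_T\in E(\Phi(T))\), and hence \(\widehat\mu_T=\rho_T\widehat\mu_T=0\). Thus \(\widehat\mu_T=0\) for all \(T\). Together with (C1) and the definition of \(L\), this gives \(\sum_{F\supseteq A}\mu(F)=0\) for every \(A\) with \(|A|\le d\). By Lemma~\ref{lem:moment}, \(\mu=0\).

Therefore \(\dim L\le(|C|-2)\binom{|V|}{d-1}+O(\beta n^{d-1})\) for large \(n\). By~\eqref{eq:L} and Vandermonde's identity,
\[
|\cF|\le\binom{|V|}{d}+(|C|-1)\binom{|V|}{d-1}+O(\beta n^{d-1})\le\binom{n-1}{d}+O(\beta n^{d-1}).
\]
Since \(\beta\) was arbitrary, this proves Lemma~\ref{lem:fixed}, and with it Theorem~\ref{thm:upper}.
\end{proof}

\section{Some remarks}

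Our results determine the first two terms of \(M_d(n,k)\), but not its exact value. For \(k=d+1\), the error term in Theorem~\ref{thm:upper} is weaker than that of Yang and Yu~\cite{YY}. It is natural to ask whether \(M_d(n,k)\le\binom{n-1}{d}+O_d(n^{d-2})\) for all \(d+1\le k\le n-d-1\). This is now known for \(k=d+1\), and for \(\frac kn\) bounded away from \(0\) and \(1\).

For \(k=d+1\) and \(d\ge2\), Theorem~\ref{thm:lower} is not sharp, by~\cite{AK}. We do not know whether this gain survives in higher uniformities. It may be that \(M_d(n,k)=\binom{n-1}{d}\) as soon as both \(k\) and \(n-k\) are large in terms of \(d\). In that case, the value first proposed by Erd\H{o}s, Frankl and Pach would be correct for all but boundedly many uniformities.

\end{document}
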